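\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Proposition]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{{}^{t}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Wigner and Wishart limits for Vinberg matrices]
{A short proof of the Wigner and Wishart limit theorems for Vinberg matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakashima and Graczyk determined the limiting eigenvalue distributions of
Wigner and Wishart ensembles attached to growing daisy graphs.
We prove both of their theorems by one elementary argument.
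A telescoping product gives a scalar equation for the Stieltjes transform,
and one inequality derived from this equation gives the density, the support
and the atom at $0$.
The main branch of the Lambert--Tsallis function is obtained as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a common short proof of the two main theorems of Nakashima
and Graczyk \cite{NG} on random matrices related to graphical models.

A daisy graph consists of a complete core and of satellites joined to the core
only. Symmetric matrices with the corresponding zeros are called Vinberg
matrices. For their Wigner ensembles, \cite[Theorem 3.1]{NG} expresses the
limiting density by radicals and finds the support and the atom.
For their Wishart ensembles, \cite[Theorem 4.8]{NG} does the same by means of
the Lambert--Tsallis function $W_{\kappa,\gamma}$.
(Numbers refer to the arXiv version of August 2020.)

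The two proofs in \cite{NG} start from a general variance profile theorem and
then separate. The first tracks the branches of Cardano's formula and needs a
local study at the origin. The second checks a solution of a differential
system and relies on a conformal mapping theorem for $W_{\kappa,\gamma}$.
That theorem comes from the Argument Principle, after a long case-by-case study
of a level set, which is developed further in \cite{NG2,NG3}.

The two theorems are proved here, for all parameters and under the same moment
assumptions, as Theorems \ref{th:Wigner} and \ref{th:Wishart}.
The latter includes the mapping theorem.
Corollaries \ref{cor:DH} and \ref{cor:Vinberg} recover the implicit formula for
the density and the applications to Vinberg cones.

Our method has two steps, presented in Section \ref{sec:prelim}.
Apart from a few entries, both ensembles vanish outside a Young diagram.
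Summing over a rectangle of the diagram makes the resolvent equations
telescope. This gives $H(\omega(z))=z$, where $H$ is explicit,
$\omega(z)=z+zT(z)$, and $T$ is the limiting Stieltjes transform.
Next, there is no need to construct a domain on which $H$ is invertible:
the inverse $\omega$ already exists, since it comes from a measure.
Fatou's lemma keeps $\omega$ away from the singularities of $H$, and its
boundary behavior follows.

The triangular case goes back to Dykema and Haagerup \cite{DH}.
See also Cheliotis \cite{Ch}, and Lytova and Pastur \cite{LP}, who solve it by
a differential equation. Matrices shaped by dilations of a fixed Young diagram
were studied with the moment method in \cite{CLM,BC}; the paper \cite{BC} solves
explicitly the two-block diagrams that occur in our Section \ref{sec:Wigner}.
The work closest to our first step is that of Bisi, Cunden, Hartarsky and
Wagner \cite{BCHW}. For such dilations they derive a scalar equation from
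generating functions of labelled trees, and they show that the limit depends
only on the diagonal profile of the diagram. For those shapes the scalar
equation should be credited to them. Our derivation uses no enumeration, and it
applies directly to sloping boundaries and to symmetric matrices.

The second step borrows from the study of subordination functions in free
probability. The use of a left inverse, of Fatou's lemma and of cluster sets
is found in Biane \cite{Bi}, Belinschi and Bercovici \cite{BB} and Zhong
\cite{Zh}. Lemma \ref{lem:res} is the usual Schur complement argument
(cf.\ \cite{BS,Bo}).

No result of these papers is assumed. Beyond textbook analysis and algebra we
use only McDiarmid's inequality, which is stated where it is needed.

\section{Preliminaries}\label{sec:prelim}

By the \emph{limiting distribution} of a sequence of random symmetric matrices
we mean the almost sure weak limit of their empirical eigenvalue distributions.
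The Stieltjes transform of $\mu$ is $T(z)=\int(t-z)^{-1}\mu(dt)$.
We write $\C^+$ for the upper half plane, $\chi_I$ for the indicator of $I$, and
$[x]_+=\max(x,0)$. Logarithms and powers are principal.

\subsection{Wigner and Wishart matrices on daisy graphs}\label{ss:def}

Let $a_n+b_n=n$ and $a_n/n\to c\in[0,1]$.
A \emph{Wigner Vinberg matrix} is a real symmetric $n\times n$ matrix
$U_n=(u_{ij})$ with $u_{ij}=0$ whenever $i\ne j$ and $i,j>a_n$.
Its other entries on and above the diagonal are independent and centered, with
finite fourth moments. They are i.i.d.\ with variance $v>0$ off the diagonal,
and i.i.d.\ with variance $v'$ on it.

For integers $m_1,m_2\ge0$, put $k_j=m_1$ if $j\le a_n$ and $k_j=m_1+m_2$ if
$a_n<j\le n$. Let $\xi_n$ have $n$ rows, and $k_j$ columns of type $j$ for each
$j$. A column of type $j$ vanishes outside the rows $1,\dots,\min(j,a_n)$ and
$j$. The remaining entries are i.i.d.\ and centered, with variance $v$ and
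finite fourth moment. Then $\xi_n\tp\xi_n$ is a \emph{Wishart Vinberg matrix}.

By scaling, we take $v=1$ in all proofs.

\subsection{Resolvent method for Young diagrams}

\begin{Lemma}\label{lem:res}
Let $Y$ be a real symmetric matrix of size $M$, where $n\le M=O(n)$, whose
entries on and above the diagonal are independent and centered, with
$\max\E Y_{ij}^4=O(n^{-2})$. Fix $\zeta\in\C^+$ and put $G=(Y-\zeta)^{-1}$,
$g_i=\E G_{ii}$. Then $\frac1n\sum_{i\le n}(G_{ii}-g_i)\to0$ almost surely and,
uniformly in $i$,
\[
1+\zeta g_i=-g_i\sum_j\E(Y_{ij}^2)\,g_j+O(n^{-1/2}).
\]
\end{Lemma}

\begin{proof}
All resolvents at $\zeta$ have norm at most $1/\im\zeta$.
Let $D$ be a deterministic diagonal matrix with entries $O(1/n)$.
Changing one row and column of $Y$ changes $G$ by a matrix of rank at most $2$,
and so changes $\tr DG$ by $O(1/n)$.
McDiarmid's inequality \cite{McD} says that if a real function $F$ of $M$
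independent vectors moves by at most $\delta$ when one of them is changed, then
$\mathbb P(|F-\E F|>t)\le2e^{-2t^2/(M\delta^2)}$.
Apply it to the real and imaginary parts of $\tr DG$, as functions of the
vectors $(Y_{kj})_{j\le k}$.
This gives $\E|\tr DG-\E\tr DG|=O(n^{-1/2})$ and, by the Borel--Cantelli lemma,
the first assertion.

Now take $D=\operatorname{diag}(\E Y_{ij}^2)_j$.
Let $G'$ be the resolvent of $Y$ with its $i$-th row and column set to zero,
and let $u$ be the $i$-th column of $Y$ with $u_i$ set to zero.
Schur's formula reads $-1/G_{ii}=\zeta-Y_{ii}+\tp uG'u$.
Since $u$ has independent centered entries and is independent of $G'$,
\[
\E|\tp uG'u-\tr DG'|^2=O(n^{-2})\,\E\sum_{j,k}|G'_{jk}|^2=O(1/n).
\]
Also $\tr DG'=\tr DG+O(1/n)$. Hence $-1/G_{ii}=\zeta+\E\tr DG+\varepsilon$ with
$\E|\varepsilon|=O(n^{-1/2})$. Multiply by the bounded variable $G_{ii}$ and
take expectations.
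\end{proof}

Let $\lambda\colon[0,1]\to[0,\infty)$ be non-increasing.
Consider real $n\times N$ matrices $\xi_n=(\xi_{ij})$, $N=O(n)$, whose entries
are centered and have uniformly bounded fourth moments.
We say that they have \emph{shape} $\lambda$ if there are integers
$N\ge\lambda_1\ge\dots\ge\lambda_n\ge0$, depending on $n$, such that
\begin{itemize}
\item $\lambda_{\lceil nt\rceil}/n\to\lambda(t)$ for almost all $t$;
\item $\E\xi_{ij}^2$ is $1$ for $j\le\lambda_i$ and $0$ for $j>\lambda_i$, with
$o(n)$ exceptions in each row and each column, uniformly.
\end{itemize}
To the shape we associate the function
\begin{equation}\label{eq:H}
H(w)=w\exp\int_0^1\frac{dt}{w+1-t-\lambda(t)}=w+1+O(1/w).
\end{equation}
It is univalent near $\infty$, and $H^{-1}$ denotes its inverse there.

\begin{Theorem}\label{th:shape}
Let $\xi_n$ have shape $\lambda$. Assume that either
{\rm(I)} its entries are independent, or
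{\rm(S)} it is symmetric, with independent entries on and above the diagonal.
Then $\xi_n\tp\xi_n/n$ has a limiting distribution $\mu$, and its Stieltjes
transform $T$ satisfies
\begin{equation}\label{eq:omega}
\omega(z):=z+zT(z)=H^{-1}(z)\qquad\text{for all large negative }z.
\end{equation}
In case {\rm(S)}, the limiting distribution of $\xi_n/\sqrt n$ is the symmetric
measure whose image under $t\mapsto t^2$ is $\mu$.
\end{Theorem}

\begin{proof}
Fix $\zeta=iy$ with $y$ large, and let $z=\zeta^2$.
In case (S), apply Lemma \ref{lem:res} to $Y=\xi_n/\sqrt n$ and put $h_j=g_j$.
In case (I), apply it to
$Y=n^{-1/2}\left(\begin{smallmatrix}0&\xi_n\\ \tp\xi_n&0\end{smallmatrix}\right)$
and put $h_j=g_{n+j}$. All errors below are uniform in the indices. Set
\[
P_i=\zeta+\frac1n\sum_{k\le i}g_k,\qquad
Q_i=\zeta+\frac1n\sum_{j\le\lambda_i}h_j,\qquad
w_n=\zeta P_n,\qquad
\nu_i=\frac{\lambda_i+i-n}{n}.
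\]
Note that $y\le|P_i|\le y+1/y$ and $|w_n-z|\le1$, and that the $\nu_i$ are
bounded.

Give each cell $(i,j)$ with $j\le\lambda_i$ the weight $-g_ih_j/n^2$.
By the lemma, row $i$ has total weight $(1+\zeta g_i+o(1))/n$, and column $j$
has total weight $(1+\zeta h_j+o(1))/n$. The statement about row $i$ means that
$g_iQ_i=-1+o(1)$.

The first $\lambda_i$ columns of the diagram consist of the full rectangle
$\{1,\dots,i\}\times\{1,\dots,\lambda_i\}$ and of all the rows below it.
Comparing weights,
\[
\frac{\lambda_i}n+\zeta(Q_i-\zeta)
=-(P_i-\zeta)(Q_i-\zeta)+\frac{n-i}n+\zeta(P_n-P_i)+o(1),
\]
which simplifies to $P_iQ_i=w_n-\nu_i+o(1)$. Therefore
\[
\frac{P_{i-1}}{P_i}=1-\frac{g_i}{nP_i}=1+\frac{1+o(1)}{n(w_n-\nu_i)}.
\]
The product over $i=1,\dots,n$ telescopes to $P_0/P_n=z/w_n$.
Thus $H(w_n)\to z$, that is, $w_n\to H^{-1}(z)$.

By the first assertion of the lemma, almost surely, for all large rational $y$,
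\[
S_n(iy):=\frac1n\sum_{k\le n}G_{kk}\longrightarrow
S(iy):=\frac{H^{-1}(-y^2)+y^2}{iy}.
\]
Here $S_n$ is the Stieltjes transform of a probability measure $\rho_n$.
In case (S) it is the eigenvalue distribution of $Y$.
In case (I) it is the symmetrized singular value distribution of
$\xi_n/\sqrt n$, since the upper left block of $G$ is
$\zeta(\xi_n\tp\xi_n/n-\zeta^2)^{-1}$.
The values $S(iy)$ determine every vague limit point of $\rho_n$, so $\rho_n$
converges vaguely to a measure $\rho$.
Its mass is $\lim_{y\to\infty}(-iyS(iy))=1$ by \eqref{eq:H}, so the convergence
is weak. It is symmetric because $S(iy)$ is purely imaginary.
Its image $\mu$ under $t\mapsto t^2$ satisfies $S(\zeta)=\zeta T(\zeta^2)$, and
this is \eqref{eq:omega}.
\end{proof}

\subsection{Recovering the measure from $H$}\label{ss:inv}

For both ensembles, $H$ will have the form
\begin{equation}\label{eq:form}
H(w)=(w-w_0)\exp\int_{[r_1,r_2]}\frac{\tau(dt)}{w-t}
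\qquad(w\in\C\setminus[r_1,r_2]),
\end{equation}
where $w_0\le r_1\le r_2$. The measure $\tau$ is the unit mass if $r_1=r_2$.
Otherwise its density is a strictly positive step function on $[r_1,r_2]$.

On $\R\setminus[r_1,r_2]$, the derivative $H'$ has the sign of $1-\psi$, where
\[
\psi(w)=\int\frac{w-w_0}{(w-t)^2}\,\tau(dt).
\]
This function is negative on $(-\infty,w_0)$, increases from $0$ to $\infty$ on
$[w_0,r_1)$ if $w_0<r_1$, is infinite on $[r_1,r_2]\setminus\{w_0\}$, and
decreases from $\infty$ to $0$ on $(r_2,\infty)$. Hence
\[
\{w>w_0\,;\ \psi(w)>1\}=(w_-,w_+)\supset[r_1,r_2]\setminus\{w_0\}
\]
is an interval. Moreover $H$ maps $(-\infty,w_-)$ and $(w_+,\infty)$, with
$H'>0$, onto half-lines $(-\infty,x_-)$ and $(x_+,\infty)$.
Here $x_+=H(w_+)>0$ is a critical value of $H$.
If $w_0<r_1$, then $x_-=H(w_-)>0$ is also a critical value.
If $w_0=r_1$, then $w_-=w_0$ and $x_-=0$.

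\begin{Proposition}\label{prop:inv}
Let $\mu$ be a probability measure on $[0,\infty)$ satisfying \eqref{eq:omega},
with $H$ as in \eqref{eq:form}. Then $x_-<x_+$, and the following hold.
\begin{enumerate}
\item[(a)] $\omega$ is holomorphic on $\C\setminus[x_-,x_+]$ and extends
continuously from $\C^+$ to $\C^+\cup\R$. For $z\ne0$ one has
$\omega(z)\notin[r_1,r_2]\cup\{w_0\}$ and $H(\omega(z))=z$.
For real $x$, one has $\im\omega(x)>0$ if $x_-<x<x_+$, and $\im\omega(x)=0$
otherwise.
\item[(b)] $\mu=-w_0\,\delta_0+d(x)\,dx$, where $d(x)=\im\omega(x)/(\pi x)$.
\item[(c)] If $x_-=0$, then $d(x)\to+\infty$ as $x\to+0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Since $\omega(z)=z-1+\int t(t-z)^{-1}\mu(dt)$, the function $\omega$ maps $\C^+$
into itself. By the identity theorem, $\omega=H^{-1}$ near $\infty$ and
$H(\omega(z))=z$ on $\C^+$. As $H'>0$ on the two half-lines above, $H^{-1}$
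continues analytically along $(-\infty,x_-)$ and along $(x_+,\infty)$.
So does $\omega$, with real values below $w_-$ and above $w_+$ respectively.

On $\C^+$ we have
\begin{equation}\label{eq:log}
\log z=L(\omega(z)),\qquad L(w):=\log(w-w_0)+\int\frac{\tau(dt)}{w-t},
\end{equation}
because both sides are logarithms of $z$ and their difference tends to $0$ at
$i\infty$. Since $\im\log z>0$, every $w\in\omega(\C^+)$ satisfies
\[
\int\frac{\tau(dt)}{|w-t|^2}<\frac{\arg(w-w_0)}{\im w}.
\]
If such points tend to a real $u>w_0$, the right side tends to $1/(u-w_0)$, and
Fatou's lemma gives $\psi(u)\le1$. Thus
\begin{equation}\label{eq:key}
\text{the closure of $\omega(\C^+)$ does not meet $(w_-,w_+)$.}
\end{equation}

Let $x\in\R$. The limit points of $\omega(z)$, as $z\to x$ in $\C^+$, form a
connected subset of the Riemann sphere, being a decreasing intersection of
compact connected sets. This set omits $\infty$, since $H(\infty)=\infty$.
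By \eqref{eq:key}, each of its points other than $w_0$ lies outside $[r_1,r_2]$,
and so solves $H(w)=x$. The set is therefore countable, hence a single point.
This proves that $\omega$ extends continuously to $\R$.
Also $\omega(0)=w_0$, because $H$ has no other zero.

As $w\to w_0$ in $\C^+$, direct integration gives
\begin{equation}\label{eq:loc}
L(w)=\begin{cases}
\log(w-w_0)+(w-w_0)^{-1}&\text{if }\tau=\delta_{w_0},\\
(1+k)\log(w-w_0)-i\pi k+k'+o(1)&\text{otherwise},
\end{cases}
\end{equation}
where $k\ge0$ is the density of $\tau$ just to the right of $w_0$, and
$k'\in\R$. In both cases $|L(w)|\to\infty$. By \eqref{eq:log}, for $x\neq0$ we
get $\omega(x)\ne w_0$, and hence $H(\omega(x))=x$.

By continuity, $\omega\le w_-$ on $(-\infty,x_-]$ and $\omega\ge w_+$ on
$[x_+,\infty)$, so $x_-<x_+$. Conversely, a real value $\omega(x)$ lies outside
$(w_-,w_+)$ by \eqref{eq:key}, which forces $x\le x_-$ or $x\ge x_+$.
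This proves (a).

The function $T(z)=\omega(z)/z-1$ is continuous up to $\R\setminus\{0\}$, and
$\mu(\{0\})=-\lim_{y\to+0}iyT(iy)=-\omega(0)$.
So (b) is the Stieltjes inversion formula.

For (c), put $u=\omega(x)-w_0$ and let $x\to+0$ in \eqref{eq:log} and
\eqref{eq:loc}. If $\tau\ne\delta_{w_0}$, then $k>0$ and $u$ is asymptotic to a
positive multiple of $e^{i\pi k/(1+k)}x^{1/(1+k)}$. Hence $d(x)$ is asymptotic
to a positive multiple of $x^{-k/(1+k)}$. If $\tau=\delta_{w_0}$, then
$\log u+1/u=\log x$. This gives $u\sim1/\log x$ and
$\im u=|u|^2\arg u\sim\pi/\log^2x$, so that $d(x)\sim1/(x\log^2x)$.
\end{proof}

\section{Wigner Ensembles of Vinberg Matrices}\label{sec:Wigner}

For $0<c<1$, let $\alpha_c<\beta_c$ be the two numbers
\[
\frac{8+4c-13c^2\mp\sqrt{c(8-7c)^3}}{8(1-c)}.
\]
They are the roots of $(c-1)x^2+\frac14(8+4c-13c^2)x+(2c-1)^3$.
For $t^2\in[\alpha_c,\beta_c]$, set
\begin{align*}
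R_\pm(t)={}&t^6-3(c+1)t^4+\tfrac32(5c^2-2c+2)t^2+(2c-1)^3\\
&\pm3c\sqrt{3-3c}\;t\sqrt{(t^2-\alpha_c)(\beta_c-t^2)}.
\end{align*}
Cube roots in this section are real.

\begin{Theorem}[{\cite[Theorem 3.1]{NG}}]\label{th:Wigner}
Let $U_n$ be Wigner Vinberg matrices with $a_n/n\to c$.
If $0<c<1$, the limiting distribution of $U_n/\sqrt n$ is
$[1-2c]_+\delta_0+f_c(t)\,dt$, where
\[
f_c(t)=\frac{\sqrt[3]{R_+(t/\sqrt v)}-\sqrt[3]{R_-(t/\sqrt v)}}{2\sqrt3\,\pi t}
\;\chi_{[\alpha_c,\beta_c]}(t^2/v).
\]
Its support is $\{0\}\cup\{t\,;\ v\alpha_c\le t^2\le v\beta_c\}$ if $c<\frac12$,
and $[-\sqrt{v\beta_c},\sqrt{v\beta_c}\,]$ if $c\ge\frac12$.
The limit is $\delta_0$ if $c=0$, and the semicircle law on
$[-2\sqrt v,2\sqrt v\,]$ if $c=1$.
\end{Theorem}

\begin{proof}
Apply Theorem \ref{th:shape}(S) with $\lambda_i=n$ for $i\le a_n$ and
$\lambda_i=a_n$ for $i>a_n$. Only diagonal entries are exceptional. We get
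\[
H(w)=w\exp\Bigl(\int_0^c\frac{dt}{w-t}+\int_{2c-1}^c\frac{dt}{w-t}\Bigr)
=\frac{w^2(w+1-2c)}{(w-c)^2}.
\]
For $c=0$ this gives $T(z)=-1/z$. For $c=1$ it gives the semicircle equation
$S^2+\zeta S+1=0$ for $S=\zeta T(\zeta^2)$.

Let $0<c<1$. Then $H$ has the form \eqref{eq:form} with $w_0=-[1-2c]_+$,
$[r_1,r_2]=[0,c]$, and $\tau$ of density $1+\chi_{[2c-1,c]}$ on $[0,c]$.
By Proposition \ref{prop:inv}, the limit has mass $[1-2c]_+$ at $0$, and
elsewhere it has the density $|t|\,d(t^2)=\im\omega(t^2)/(\pi|t|)$.
This density is positive exactly when $x_-<t^2<x_+$, and $x_->0$ exactly when
$c<\frac12$.

It remains to solve the cubic $H(w)=x$ for $x>0$.
Put $\sigma=x+2c-1$ and $3w=\sigma+X$. The equation becomes $X^3-3AX-2B=0$, with
\[
A=\sigma^2-6cx,\qquad B=\sigma^3-9c\sigma x+\tfrac{27}2c^2x.
\]
Expanding, we find
\[
B^2-A^3=27c^2(1-c)\,x\,(x-\alpha_c)(\beta_c-x),\qquad
B\pm\sqrt{B^2-A^3}=R_\pm(\sqrt x).
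\]
At a critical value of $H$ the cubic has a multiple root, so each nonzero
$x_\pm$ equals $\alpha_c$ or $\beta_c$.
Since $\alpha_c\beta_c=(1-2c)^3/(1-c)$, it follows that $x_+=\beta_c$ and
$x_-=[\alpha_c]_+$. For $x_-<x<x_+$, the number $\omega(x)$ is the only root in
$\C^+$ of this real cubic. Cardano's formula gives
$\im\omega(x)=\bigl(\sqrt[3]{R_+(\sqrt x)}-\sqrt[3]{R_-(\sqrt x)}\bigr)/(2\sqrt3)$.
As $f_c$ is even, the theorem follows.
\end{proof}

\section{Wishart Ensembles of Vinberg Matrices}\label{sec:Wishart}

We first treat the trapezoidal shape $\lambda(t)=C-\alpha t$, where $C>0$ and
$0\le\alpha\le C$. Every such shape occurs: take Gaussian entries and
$\lambda_i=\lfloor Cn-\alpha i\rfloor$.

\subsection{The Lambert--Tsallis function}

Put $\kappa=1/(1-\alpha)$ and $\gamma=1-C$, with $\kappa=\infty$ if $\alpha=1$.
These are all the pairs with $\gamma\le1/\kappa\le1$ and $\gamma<1$.
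As in \cite{NG}, let
\[
\exp_\kappa(u)=\Bigl(1+\frac u\kappa\Bigr)^\kappa,\qquad
\exp_\infty(u)=e^u,\qquad
f_{\kappa,\gamma}(u)=\frac{u}{1+\gamma u}\exp_\kappa(u).
\]
No cut is made when $\kappa=1$. The Lambert--Tsallis function
$W_{\kappa,\gamma}$ is the continuation of the local inverse of
$f_{\kappa,\gamma}$ at $0$. Its existence is part of the theorem below.

Let $u_+$ be the largest negative root of $\gamma u^2+(1+1/\kappa)u+1$, and let
$u_-$ be the other root, if there is one.
Put $E(u)=u^{-2}(1+u/\kappa)^{1-\kappa}$, read as $u^{-2}e^{-u}$ if
$\kappa=\infty$. We call the parameters \emph{soft} if $C>1$ and $\alpha<C$, or
if $C<1$ and $\alpha=0$. Otherwise we call them \emph{hard}. Set
\begin{equation}\label{eq:ends}
x_+=E(u_+),\qquad
x_-=\begin{cases}E(u_-)&\text{(soft)},\\ 0&\text{(hard)},\end{cases}
\qquad
\mathcal S=\{-1/x\,;\ x_-<x<x_+\}.
\end{equation}
The proof will show that these are the numbers $x_\pm$ of Section \ref{ss:inv}.

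\subsection{Trapezoidal Wishart matrices}

\begin{Theorem}[{\cite[Theorems 4.1 and 4.8]{NG}}]\label{th:Wishart}
\leavevmode
\begin{enumerate}
\item[(i)] The function $f_{\kappa,\gamma}$ maps a domain $\Omega\ni0$, symmetric
about $\R$, bijectively onto $\C\setminus\overline{\mathcal S}$, with
holomorphic inverse $W_{\kappa,\gamma}$.
For $s\in\mathcal S$, the equation $f_{\kappa,\gamma}(u)=s$ has exactly two
solutions on $\partial\Omega$, namely $K_+(s)\in\C^+$ and its conjugate
$K_-(s)$.
\item[(ii)] Let $\xi_n/\sqrt v$ have independent entries and shape
$C-\alpha t$. Then $\xi_n\tp\xi_n/n$ has a limiting distribution $\mu$, with
Stieltjes transform
\begin{equation}\label{eq:T}
T(z)=-\frac1v-\frac1{zW_{\kappa,\gamma}(-v/z)}-\frac\gamma z
=\frac{\exp_\kappa\bigl(W_{\kappa,\gamma}(-v/z)\bigr)-1}{v}.
\end{equation}
\item[(iii)] One has $\mu=[1-C]_+\delta_0+d(x)\,dx$, where
\[
d(x)=\frac1{2\pi ix}\Bigl(\frac1{K_-(-v/x)}-\frac1{K_+(-v/x)}\Bigr)>0
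\qquad(vx_-<x<vx_+)
\]
and $d=0$ elsewhere. In the soft case, $x_->0$ and $d$ is continuous on $\R$.
In the hard case, $d$ is continuous on $\R\setminus\{0\}$ and $d(+0)=+\infty$.
If $\alpha=0$, then $\mu$ is the Marchenko--Pastur law with parameter $C$,
dilated by $v$, and $x_\pm=(1\pm\sqrt C)^2$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
In \cite{NG} the ratio $C$ is written $q/p$, and the measure $\mu_\sigma$ is
defined by \eqref{eq:T}, so it is our $\mu$.
The root $u_+$ is called $\alpha_1$ there if $\gamma<0$, and $\alpha_2$
otherwise. The three cases of \cite[Theorem 4.8]{NG} are the soft case with
$C>1$, the hard case with $C\ge1$, and the case $C<1$.
The identification of $\mu$ for $\alpha=C=1$ is in Corollary \ref{cor:DH}.
\end{Remark}

\begin{proof}[Proof of Theorem \ref{th:Wishart}]
Put $a=C-1=-\gamma$ and $b=C-\alpha\ge0$, so that $b-a=1/\kappa$.
Theorem \ref{th:shape}(I) gives the convergence, with
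\[
H(w)=w\exp\int_0^1\frac{dt}{w-a-(b-a)t}=w\Bigl(\frac{w-a}{w-b}\Bigr)^\kappa,
\]
read as $we^{1/(w-a)}$ if $\kappa=\infty$. This has the form \eqref{eq:form}.
If $C\ge1$, take $w_0=0$, and let $\tau$ be the uniform probability on the
segment with ends $a$ and $b$. If $C<1$, then $a<0$ and $1\le\kappa<\infty$;
take $w_0=a$, and let $\tau$ have density $\kappa-1$ on $[a,0]$ and $\kappa$ on
$[0,b]$. Thus $-w_0=[1-C]_+$, and $w_0<r_1$ exactly in the soft case.
Proposition \ref{prop:inv} now gives the atom, the continuity of $d$ and its
behavior at $0$. The rest is a change of variable.

For $w\notin[r_1,r_2]\cup\{w_0\}$, put $u=1/(a-w)$. This map preserves $\C^+$.
We have $1+\gamma u=-wu$ and $1+u/\kappa=(w-b)/(w-a)$, so that
\begin{equation}\label{eq:dict}
\exp_\kappa(u)=\frac{w}{H(w)},\qquad f_{\kappa,\gamma}(u)=-\frac1{H(w)}.
\end{equation}

The equation $H'(w)=0$ reads $(w-a)(w-b)=w$, that is,
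$\gamma u^2+(1+1/\kappa)u+1=0$. At a solution, \eqref{eq:dict} gives
$H(w)=E(u)$. The quadratic $(w-a)(w-b)-w$ is $\le0$ at $b$, and $w_+>\max(a,b)$.
So $w_+$ is its larger root, and corresponds to $u_+$.
In the soft case $w_-$ is the other root. This identifies the numbers
\eqref{eq:ends} with those of Proposition \ref{prop:inv}.

Now \emph{define}
\[
W(s)=\frac1{a-\omega(-1/s)}\quad(s\in\C\setminus\overline{\mathcal S},\ s\ne0),
\qquad W(0)=0.
\]
This function is holomorphic, by Proposition \ref{prop:inv}(a) and because
$\omega(z)\sim z$ at $\infty$. By \eqref{eq:dict}, $f_{\kappa,\gamma}(W(s))=s$.
So $W$ is injective, its image $\Omega$ is a domain as in (i), and
$W=W_{\kappa,\gamma}$. The two expressions in \eqref{eq:T} follow from
$1+T(z)=\omega(z)/z$, by the definition of $W$ and by \eqref{eq:dict}.

If $u\in\partial\Omega$ is a point where $f_{\kappa,\gamma}$ is holomorphic,
then $u=\lim W(s_j)$ with $s_j=f_{\kappa,\gamma}(W(s_j))\to f_{\kappa,\gamma}(u)$.
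Hence $f_{\kappa,\gamma}(u)\in\overline{\mathcal S}$, and $u$ is a boundary
value of $W$ at that point. At the ends of $\mathcal S$ these values are real.
At $s=-1/x\in\mathcal S$ they are $K_+(s)=1/(a-\omega(x))\in\C^+$ and its
conjugate, and both lie on $\partial\Omega$ by \eqref{eq:dict}.
This completes (i). Since $1/K_--1/K_+=2i\im\omega(x)$, the formula for $d$ is
Proposition \ref{prop:inv}(b).

Finally, if $\alpha=0$, then $H(w)=x$ reads $w^2-(x+C-1)w+Cx=0$.
Hence $\im\omega(x)=\frac12\sqrt{(x-x_-)(x_+-x)}$ with $x_\pm=(1\pm\sqrt C)^2$,
which gives the Marchenko--Pastur density.
\end{proof}

\begin{Corollary}\label{cor:DH}
Let $v=1$ and $u=s+iy\in\partial\Omega\cap\C^+$, and write
$\exp_\kappa(u)=\varrho e^{i\theta}$. Then
\[
d\Bigl(\frac{(1+\gamma s)\sin\theta-\gamma y\cos\theta}{\varrho\,y}\Bigr)
=\frac{\varrho\sin\theta}\pi .
\]
If $\alpha=C=1$, then $\mu$ is the Dykema--Haagerup law on $[0,e]$, given by
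\[
d\Bigl(\frac{\sin y}{y}\,e^{y\cot y}\Bigr)=\frac{\sin y}\pi\,e^{-y\cot y}
\qquad(0<y<\pi).
\]
\end{Corollary}

\begin{proof}
We have seen that $u=K_+(-1/x)$ for some $x\in(x_-,x_+)$.
By \eqref{eq:dict}, $\omega(x)/x=\varrho e^{i\theta}$ and
$xu=-(1+\gamma u)\varrho^{-1}e^{-i\theta}$. Take imaginary parts in both.

If $\alpha=C=1$, then $u_+=-1$ and $x_+=e$. Since $ue^u$ is real,
$s=-y\cot y$. By \eqref{eq:log}, $y=\arg\omega(x)$.
This tends to $0$ as $x\to e$, and to $\pi$ as $x\to+0$ by the proof of
Proposition \ref{prop:inv}(c). So $y$ takes all values in $(0,\pi)$.
\end{proof}

\begin{Remark}
For some $(\kappa,\gamma)$, \cite[Corollary 4.9(ii)]{NG} adds that
$\operatorname{Re}u$ is a parameter along the curve $\partial\Omega\cap\C^+$.
We neither use nor reprove this. An argument of Zhong \cite{Zh} gives another
parameter, valid for all $(\kappa,\gamma)$.
With $\omega(x)=w_0+re^{i\phi}$, the imaginary part of \eqref{eq:log} reads
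$\frac{\sin\phi}{\phi}\int r\,|w_0+re^{i\phi}-t|^{-2}\,\tau(dt)=1$.
The left side is strictly decreasing in $\phi\in(0,\pi)$, so $r$ determines
the point.
\end{Remark}

\subsection{Applications to Vinberg matrices}

\begin{Corollary}[{cf.\ \cite[Corollaries 4.11 and 4.14]{NG}}]\label{cor:Vinberg}
Let $X_n=\xi_n\tp\xi_n$ be Wishart Vinberg matrices as in Section \ref{ss:def},
with $m_1$ fixed.
\begin{enumerate}
\item[(i)] Suppose $b_n=1$ and $m_2=m_2(n)$, with $m_2(n)/n\to m$ and
$m_1+m>0$. Then the limiting distribution of $X_n/n$ is the measure $\mu$ of
Theorem \ref{th:Wishart}, with $\alpha=m_1$ and $C=m_1+m$.
\item[(ii)] Suppose that $m_2$ is fixed, that $a_n/n\to c\in(0,1]$, and that
$C:=(m_1+m_2(1-c))/c>0$. Then $X_n/n$ has a limiting distribution with
Stieltjes transform $T(z/c)-(1-c)/z$, where $T$ is given by \eqref{eq:T} for
$\alpha=m_1$ and this $C$.
\end{enumerate}
\end{Corollary}

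\begin{proof}
List the $N=m_1n+m_2b_n$ columns by decreasing type; this does not change $X_n$.
Row $i\le a_n$ then fills the first $\lambda_i=N-m_1(i-1)$ columns.
In (i) this holds for the last row too, so the shape is $m_1+m-m_1t$.

In (ii), put $\lambda_i=0$ for $i>a_n$. There are at most $m_1+m_2$ exceptional
entries in a row and one in a column, so the shape is
$(cC-m_1t)\chi_{[0,c]}(t)$. Let $H$ and $\omega$ belong to the trapezoid
$C-m_1t$. Splitting the integral \eqref{eq:H} at $t=c$ shows that our shape has
the function $w\mapsto cH\bigl((w+1-c)/c\bigr)$.
Its inverse is $c\,\omega(z/c)-(1-c)$, and Theorem \ref{th:shape} gives the
result.
\end{proof}

In (ii) the limit is thus $(1-c)\delta_0$ plus $c$ times the dilation of $\mu$
by $c$, so its density, support and atom are read from Theorem
\ref{th:Wishart}. In the excluded case $C=0$, the shape is zero and the limit
is $\delta_0$.

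\end{document}
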